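\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\VCat}{\V\text{-}\Cat}
\newcommand{\nCat}[1][n]{#1\text{-}\Cat}
\newcommand{\pt}{\ast}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\Map}{Map}

\title{\sffamily On monoidal model structures for strict categories}
\author{Claude}
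\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that every cartesian model structure on the category of small
  categories has $1$-truncated mapping spaces, whatever its cofibrations
  and its weak equivalences. The same holds for strict $n$-categories,
  for simplicial categories, and for categories enriched in any
  bicomplete cartesian closed category whose non-initial objects have
  points. In particular, the biequivalences of $2$-categories are not the
  weak equivalences of any cartesian model structure. We also prove that,
  for $1\le n\le\omega$, no model structure on strict $n$-categories with
  the Thomason equivalences is monoidal for any biclosed tensor product,
  and that relative categories have no cartesian model structure with the
  Barwick--Kan equivalences.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the compatibility of two structures carried by
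categories of strict categories: their \emph{internal homs} and their
\emph{Quillen model structures}. Small categories, strict $n$-categories,
simplicial categories and relative categories all form cartesian closed
categories. They also carry model structures which present some of the
basic homotopy theories: spaces \cite{Tho80}, bicategories
\cite{Lac02,Lac04} and $(\infty,1)$-categories \cite{Ber07,BK12a}. None
of these model structures is cartesian. Our purpose is to decide whether
this defect can be repaired by a better choice of model structure.

\paragraph{Cartesian model structures.}
Let $\otimes$ be a biclosed tensor product on a bicomplete category. The
\emph{pushout-product} of $u:K\to L$ and $k:A\to B$ is the map
\[
  u\pp k\;:\;(K\otimes B)\amalg_{K\otimes A}(L\otimes A)
  \longrightarrow L\otimes B .
\]
We call a model structure \emph{monoidal} when $u\pp k$ is a cofibration
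for all cofibrations $u$ and $k$, and is acyclic as soon as $u$ or $k$
is. We impose no axiom on the unit. When $\otimes$ is the product, the
model structure is called \emph{cartesian}. This is the usual condition
under which the internal hom from a cofibrant object to a fibrant object
has the correct homotopy type.

It is often easy to see that a given model structure is not cartesian.
For example, the arrow $[1]$ is cofibrant as a $2$-category or as a
simplicial category, and the commutative square $[1]\times[1]$ is not.
Such an argument says nothing about other model structures, since one may
try to enlarge or to shrink the class of cofibrations. The problem is to
find an obstruction which does not depend on that choice.

\paragraph{A truncation theorem.}
We obtain an obstruction which depends neither on the cofibrations nor on
the weak equivalences. Let $\V$ be a complete and cocomplete cartesian
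closed category such that
\begin{equation}\tag{Pt}\label{hyp:pt}
  \text{an object of $\V$ has a global element if and only if it is not
  initial.}
\end{equation}
Sets, categories, strict $n$-categories, simplicial sets and compactly
generated spaces are examples. A space is \emph{$1$-truncated} when its
homotopy groups $\pi_i$ vanish for $i\geq2$ at every base point.

\begin{theoremA}
  In a cartesian model structure on $\VCat$, all derived mapping spaces
  are $1$-truncated.
\end{theoremA}

The bound is attained by the canonical model structure on $\Cat$, whose
weak equivalences are the equivalences of categories. The theorem implies
that a cartesian model structure on $\VCat$ never presents spaces,
bicategories or $(\infty,1)$-categories, even by means of an unusual
class of weak equivalences.

\paragraph{Other tensor products.}
A second way to attempt a repair is to change the tensor product. This
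works for the folk model structures on $2$-categories and on
$\omega$-categories, which are monoidal for Gray tensor products
\cite{Lac02,AL20}. One may ask whether it also works when strict
$n$-categories are used as models of spaces. Recall that a
\emph{Thomason equivalence} is an $n$-functor which induces a weak
homotopy equivalence of Street nerves.

\begin{theoremB}
  Let $1\leq n\leq\omega$. A model structure on $\nCat$ whose weak
  equivalences are the Thomason equivalences is not monoidal for any
  biclosed tensor product on $\nCat$.
\end{theoremB}

This covers the lax, oplax and pseudo Gray tensor products wherever they
are defined. The proof does not need a list of the biclosed tensor
products.

\subsection{Related works}

The closest result is due to Pavlov \cite[Proposition~4.1]{Pav22}, who
proved that a model structure on $\Cat$ with the Thomason equivalences is
never cartesian. This is a special case of each of our two theorems. His
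proof uses the preorder ``there is an arrow from $x$ to $y$'' on a set of
objects, and ends with a pushout which is not a weak equivalence. Both
devices appear below. The second one requires knowing the weak
equivalences, so it is not available for theorem~A. We replace it by
constructions on intervals which make sense in an arbitrary model
structure.

Foltz, Lair and Kelly \cite{FLK80} showed that $\Cat$ has exactly two
biclosed tensor products, by studying the cocategory structures on the
square $[1]\otimes[1]$. Bourke and Gurski \cite{BG15} used this method to
prove that Lack's model structure on Gray-categories is not monoidal for
any tensor product. Lemmas~\ref{lem:unit} and~\ref{lem:fibers} adapt
their arguments to $n$-categories.

Thomason's model structure \cite{Tho80} was extended to $2$-categories by
Ara and Maltsiniotis \cite{AM14}, who conjectured that it exists in every
dimension. A proof of their conjecture is given in the preprint
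\cite{Ope26}. We do not use these existence results.

\paragraph{Plan of the paper.}
Section~\ref{sec:lim} collects the facts we need about enriched
categories, model structures and nerves. Section~\ref{sec:intervals}
introduces intervals and gives a criterion for the mapping spaces to be
$1$-truncated. Section~\ref{sec:main} shows that the criterion always
applies, which proves theorem~A. Theorem~B is proved in
section~\ref{sec:tensor}. Section~\ref{sec:illustrations} treats
biequivalences, simplicial enrichments and relative categories.

\paragraph{Convention.}
The terminal object is written $\pt$, and $\partial=\pt\amalg\pt$ has
objects $0$ and $1$. The ordinal $\{0<\dots<r\}$ is written $[r]$, and
$j_0,j_1:\pt\to[1]$ are its two objects when $r=1$. All $n$-categories
are small and strict.

\section{Liminaries}\label{sec:lim}

\subsection{Enriched categories and their preorders}

We fix $\V$ as in the introduction. The category $\VCat$ is complete,
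cocomplete and cartesian closed \cite{Kel82,Wol74}. An \emph{arrow}
$x\to y$ of a $\V$-category $C$ is a global element of $C(x,y)$. The
functor sending $C$ to its category of objects and arrows has a left
adjoint $\Cat\to\VCat$, which preserves finite products. We use it to
regard ordinary categories as $\V$-categories. Colimits and finite
products of ordinary categories may therefore be computed in $\Cat$.

We write $x\leq y$ when there is an arrow $x\to y$. A \emph{zigzag} of
length $d$ is a sequence $x_0,\dots,x_d$ in which consecutive terms are
comparable for this preorder. By \eqref{hyp:pt}, the object $C(x,y)$ is
initial whenever $x\not\leq y$. Since the initial object of a cartesian
closed category is strict, we obtain:
\begin{quote}
  for a preordered set $P$, a $\V$-functor $C\to P$ is the same thing as
  a monotone map from the objects of $C$ to $P$.
\end{quote}

\begin{lemma}\label{lem:retract}
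  Let $e$ and $e'$ be objects of a $\V$-category $E$ which are joined by
  a zigzag, and suppose that $e\leq e'\leq e$ does not hold. Then $j_0$
  or $j_1$ is a retract of the map $e:\pt\to E$.
\end{lemma}
\begin{proof}
  On a zigzag from $e$ to $e'$, let $z$ be the first term for which
  $e\leq z\leq e$ fails. It is comparable with the previous term, so
  exactly one of $e\leq z$ and $z\leq e$ holds.

  Suppose that $e\leq z$. Define $r(x)=0$ if $x\leq e$ and $r(x)=1$
  otherwise. This map is monotone and defines $r:E\to[1]$, with $r(e)=0$
  and $r(z)=1$. Any arrow $e\to z$ is a section of $r$ sending $0$ to
  $e$. Hence $j_0$ is a retract of $e$. If $z\leq e$, the dual argument
  gives $j_1$.
\end{proof}

\subsection{Model structures}

We use the following standard facts \cite{Hir03,Hov99}. A map is a weak
equivalence if and only if it is invertible in the homotopy category. A
pushout of cofibrant objects along a cofibration is a homotopy pushout;
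in particular, an objectwise weak equivalence between two such spans
induces a weak equivalence of pushouts. The derived mapping space functor
$\Map(-,X)$ sends homotopy pushouts to homotopy pullbacks. Finally, the
derived mapping spaces depend only on the category and on its weak
equivalences \cite{DK80b}.

\subsection{Nerves of strict $n$-categories}\label{subsec:nerves}

For $1\leq n\leq\omega$, we view $\nCat$ as $\VCat$ with
$\V=\nCat[(n-1)]$, where $0$-categories are sets and $\omega-1=\omega$.
The homology of an $n$-category is that of its Street nerve \cite{Str87}.
The connected components of the nerve are the classes of objects joined
by zigzags, and the Street nerve of a category is its usual nerve.

For a $2$-category $C$, a theorem of Bullejos and Cegarra \cite{BC03}
states that the Street nerve is weakly equivalent to the realization $BC$
of the simplicial space
\[
  [r]\longmapsto\coprod_{w_0,\dots,w_r}
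  B\,C(w_0,w_1)\times\dots\times B\,C(w_{r-1},w_r).
\]
Suppose that $C'$ is obtained from $C$ by adjoining an object $z$ with
$C'(z,z)=\pt$ and with no $1$-cell from $z$ to an object of $C$. Sorting
the simplices according to whether they involve $z$, one sees that $BC'$
is the mapping cone of the projection to $BC$ from the realization of
\begin{equation}\label{eq:link}
  [r]\longmapsto\coprod_{w_0,\dots,w_r\in C}
  B\,C(w_0,w_1)\times\dots\times B\,C(w_{r-1},w_r)\times B\,C'(w_r,z).
\end{equation}
The dual description applies when one adjoins an object which receives no
$1$-cell from $C$.

\section{Intervals}\label{sec:intervals}

In this section and the next, $\VCat$ is equipped with an arbitrary model
structure, and $\pp$ refers to the cartesian product.

\begin{definition}
  A map $u$ of $\VCat$ is \emph{flat} if $u\pp k$ is a cofibration for
  every cofibration $k$. An object $K$ is \emph{flat} if
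  $\varnothing\to K$ is flat. A map $u$ between flat objects is an
  \emph{equivalence} if $A\times u$ is a weak equivalence for every
  cofibrant $A$. A flat object $K$ is \emph{contractible} if $K\to\pt$ is
  an equivalence.
\end{definition}

\begin{lemma}\label{lem:flat}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
  \item Flat maps are closed under composition, pushouts, retracts and
    pushout-products. The objects $\pt$ and $\partial$ are flat.
  \item Equivalences have the 2-out-of-3 property, and are closed under
    retracts and under products with flat objects.
  \item Consider two spans $L\leftarrow K\to M$ of flat objects in which
    $K\to L$ is flat. An objectwise equivalence between them induces an
    equivalence between their pushouts.
  \item In the pushout of such a span, $M\to L\amalg_KM$ is an
    equivalence if $K\to L$ is one, and $L\to L\amalg_KM$ is an
    equivalence if $K\to M$ is one.
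  \end{enumerate}
\end{lemma}
\begin{proof}
  Item (i) follows from the closure properties of cofibrations and from
  the associativity of $\pp$. If $A$ is cofibrant, the functor
  $A\times-$ preserves colimits, sends flat maps to cofibrations, and
  sends flat objects to cofibrant objects. Items (ii) to (iv) are thus
  the corresponding properties of weak equivalences between cofibrant
  objects.
\end{proof}

\begin{definition}
  A \emph{bipointed} $\V$-category is a $\V$-category $T$ with a map
  $\partial\to T$. Its two \emph{endpoints} are written $0$ and $1$, and
  are allowed to coincide. An \emph{interval} is a bipointed
  $\V$-category $I$ such that $\partial\to I$ is flat and $I$ is
  contractible.
\end{definition}

For a bipointed $T$, we form the boundary of the square $T\times T$ and
collapse it:
\[
  \partial T^2=(\partial\times T)\amalg_{\partial\times\partial}
  (T\times\partial),
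  \qquad
  \Sph(T)=(T\times T)\amalg_{\partial T^2}\pt .
\]
A map out of $\Sph(T)$ is a map out of $T\times T$ which is constant on
the four sides. The construction is functorial in maps under $\partial$.
If $I$ is an interval, then $\partial I^2$ and $\Sph(I)$ are flat objects
and $\partial I^2\to I\times I$ is a flat map.

\begin{lemma}\label{lem:sphere}
  If $\Sph(I)$ is contractible for some interval $I$, then all derived
  mapping spaces are $1$-truncated.
\end{lemma}
\begin{proof}
  Let $A$ be cofibrant and $X$ arbitrary. Put $Y=\Map(A,X)$, and
  $\Phi(K)=\Map(A\times K,X)$ for flat $K$. The functor $\Phi$ sends
  equivalences to weak equivalences, and the pushouts of
  lemma~\ref{lem:flat}(iii) to homotopy pullbacks.

  The span which defines $\partial I^2$ maps by equivalences to the span
  of projections $\partial\leftarrow\partial\times\partial\to\partial$,
  whose homotopy pushout in spaces is a circle. Hence
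  $\Phi(\partial I^2)\simeq\Map(S^1,Y)$, and the map
  $\partial I^2\to\pt$ induces the inclusion of the constant loops. Since
  $I\times I$ is contractible, it follows that
  \[
    \Phi(\Sph(I))\;\simeq\;Y\times^h_{\Map(S^1,Y)}Y
    \;\simeq\;\Map(S^2,Y),
  \]
  and that $\Sph(I)\to\pt$ induces the inclusion of the constant maps. By
  hypothesis this inclusion is a weak equivalence. So is its retraction,
  the evaluation $\Map(S^2,Y)\to Y$. The fibers $\Omega^2_yY$ of the
  evaluation are therefore weakly contractible.
\end{proof}

The next proposition is the criterion we shall use. Its point is that the
intermediate object $T$ need not be an interval, nor even flat.

\begin{proposition}\label{prop:criterion}
  Let $I'\to T\to I''$ be maps under $\partial$, where $I'$ and $I''$ are
  intervals. If $\Sph(T)$ is flat and contractible, then all derived
  mapping spaces are $1$-truncated.
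\end{proposition}
\begin{proof}
  The composite $I'\to I''$ is an equivalence, because both intervals are
  contractible. Applying lemma~\ref{lem:flat}(iii) twice, we see that
  $\Sph(I')\to\Sph(I'')$ is an equivalence.

  Let $A$ be cofibrant. In the homotopy category, the map
  $A\times\Sph(I')\to A\times\Sph(T)$ is then a split monomorphism, and
  $A\times\Sph(T)\to A$ is invertible. So the projection
  $A\times\Sph(I')\to A$ is a split monomorphism. It also has a section,
  hence it is invertible. Thus $\Sph(I')$ is contractible, and
  lemma~\ref{lem:sphere} applies.
\end{proof}

We end the section with the four objects which will play the role of $T$.
They are ordinary categories, so $\Sph(T)$ may be computed in $\Cat$.

\begin{example}\label{ex:four}
  \leavevmode
  \begin{enumerate}[label=(\arabic*)]
  \item Let $J$ be the free isomorphism $0\cong1$, which is the chaotic
    preorder on two elements. If $T$ is $\pt$, $\partial$ or $J$, then
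    every object of $T\times T$ is a corner, and every arrow is a
    composite of arrows lying in the sides. Hence $\Sph(T)=\pt$.
  \item Let $\Lambda$ be the poset $0<m>1$. The poset
    $\Lambda\times\Lambda$ consists of a greatest element $(m,m)$ and of
    the octagon formed by the four sides. The octagon is connected, so a
    cocone on a constant diagram of that shape is a single arrow. Hence
    $\Sph(\Lambda)\cong[1]$. Dually,
    $\Sph(\Lambda^{\mathrm{op}})\cong[1]$.
  \end{enumerate}
\end{example}

\section{A truncation theorem for enriched categories}\label{sec:main}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
  If a model structure on $\VCat$ admits an interval, then all its
  derived mapping spaces are $1$-truncated.
\end{theorem}

\begin{proof}[Proof of theorem A from theorem~\ref{thm:main}]
  If the empty $\V$-category is the only cofibrant object, then all
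  derived mapping spaces are contractible. Otherwise $\pt$ is a retract
  of a cofibrant object, and so is cofibrant. Factor $\partial\to\pt$ as
  a cofibration $\partial\to I$ followed by a weak equivalence. Since the
  model structure is cartesian, $\partial\to I$ is flat. For cofibrant
  $A$, the functor $A\times-$ is left Quillen, so it preserves the weak
  equivalence $I\to\pt$ between cofibrant objects. Thus $I$ is an
  interval.
\end{proof}

To prove theorem~\ref{thm:main}, we fix an interval $I$ and distinguish
three cases.
\begin{itemize}
\item No zigzag joins $0$ to $1$. Send to $0$ the objects joined to $0$
  by a zigzag, and send the other objects to $1$. This gives maps
  $I\to\partial\to I$ under $\partial$, and
  proposition~\ref{prop:criterion} applies with $T=\partial$.
\item We have $0\leq1\leq0$. Part I constructs an interval whose
  endpoints are isomorphic, and applies the criterion with $T=J$ or
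  $T=\pt$.
\item A zigzag joins $0$ to $1$, but $0\leq1\leq0$ fails. Part II applies
  the criterion with $T=\Lambda$ or $T=\Lambda^{\mathrm{op}}$.
\end{itemize}

\subsection{Proof, part I: arrows in both directions}

Let $I\vee I$ be obtained by gluing two copies of $I$ at $0$. It maps to
$I\times I$ as the two sides through $(0,0)$. Define
\[
  I^\flat=(I\times I)\amalg_{I\vee I}\pt ,
\]
and let $\pi:I\times I\to I^\flat$ be the canonical map. We take
$\pi(0,0)$ and $\pi(1,1)$ as the endpoints of $I^\flat$.

\begin{lemma}\label{lem:smash}
  For every interval $I$, the bipointed $\V$-category $I^\flat$ is an
  interval.
\end{lemma}
\begin{proof}
  Consider the maps
  \[
    (I\vee I)\amalg\pt\longrightarrow\partial I^2
    \longrightarrow I\times I ,
  \]
  where the extra point goes to the corner $(1,1)$. The first map
  attaches the two remaining sides along their endpoints. It is a
  composite of two pushouts of $\partial\to I$, and so it is flat. The
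  second map is flat too. Pushing out their composite along
  $(I\vee I)\amalg\pt\to\partial$ gives $\partial\to I^\flat$, which is
  therefore flat.

  The map $0:\pt\to I$ is a flat equivalence. By lemma~\ref{lem:flat},
  the objects $I\vee I$ and $I\times I$ are contractible, and
  $I\vee I\to I\times I$ is a flat equivalence. Its pushout
  $\pt\to I^\flat$ is an equivalence, so $I^\flat$ is contractible.
\end{proof}

\begin{proposition}\label{prop:iso}
  If $0\leq1\leq0$ in some interval $I$, then there is an interval whose
  endpoints are isomorphic.
\end{proposition}
\begin{proof}
  Choose arrows $u:0\to1$ and $v:1\to0$. They give arrows
  $u^\flat=\pi(u,u)$ and $v^\flat=\pi(v,v)$ between the endpoints of
  $I^\flat$. By the interchange law of $I\times I$,
  \[
    v^\flat u^\flat=\pi(vu,\id_0)\circ\pi(\id_0,vu)=\id ,
  \]
  since both factors come from $I\vee I$. Moreover, if $uv=\id$ already
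  holds in $I$, then $u^\flat v^\flat=\pi(uv,uv)=\id$.

  The construction thus imposes one of the two inverse laws, and
  preserves the other one if it holds. We apply it once, exchange the
  endpoints, and apply it again. In the resulting interval the two arrows
  are inverse to each other.
\end{proof}

Let $I''$ be an interval with isomorphic endpoints. If the endpoints
coincide, we have maps $I''\to\pt\to I''$ under $\partial$. If they are
distinct, the isomorphism gives a map $J\to I''$ under $\partial$. There
is also a map $I''\to J$ under $\partial$, because every function to a
chaotic preorder is monotone. In both cases
proposition~\ref{prop:criterion} applies, by example~\ref{ex:four}(1).

\subsection{Proof, part II: a zigzag between the endpoints}

We now suppose that a zigzag joins the endpoints of $I$ and that
$0\leq1\leq0$ fails. By lemma~\ref{lem:retract}, one of $j_0$ and $j_1$
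is a retract of the flat equivalence $0:\pt\to I$. We treat the case of
$j_0$; the case of $j_1$ is obtained by reversing the arrows.

So $j_0$ is a flat equivalence. In particular $[1]$ is flat and
contractible, and $j_1$ is an equivalence, although it need not be flat.
By example~\ref{ex:four}(2), the object $\Sph(\Lambda)$ is flat and
contractible. It remains to place $\Lambda$ between two intervals.

\begin{lemma}\label{lem:to-lambda}
  There are an interval $I'$ and a map $I'\to\Lambda$ under $\partial$.
\end{lemma}
\begin{proof}
  Let $I'$ be the pushout of
  \[
    \partial\times[1]\xleftarrow{\ \partial\times j_1\ }\partial
    \longrightarrow I ,
  \]
  with the objects of $\partial\times\{0\}$ as endpoints. In other words,
  each new endpoint is joined by an arrow to the old one. The map
  $\partial\to I'$ is the composite of $\partial\times j_0$ with a
  pushout of $\partial\to I$, so it is flat. The map $I\to I'$ is the
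  pushout of the equivalence $\partial\times j_1$ along a flat map, so it
  is an equivalence by lemma~\ref{lem:flat}(iv). Thus $I'$ is an
  interval. We map it to $\Lambda$ by sending $I$ to $m$, and the two new
  arrows to $0<m$ and $1<m$.
\end{proof}

\begin{lemma}\label{lem:from-lambda}
  There are an interval $I''$ and a map $\Lambda\to I''$ under
  $\partial$.
\end{lemma}
\begin{proof}
  The map $j_0\pp j_0$ is the inclusion of the span
  $[1]\amalg_{\{0\}}[1]$ into the square $[1]\times[1]$. It is flat. Its
  domain and codomain are contractible, so it is an equivalence. Pushing
  it out along a map to an interval gives a new interval with the same
  endpoints. Consequently any span of arrows in an interval can be
  completed to a square, at the cost of passing to a new interval.

  Let $0=x_0,\dots,x_d=1$ be a zigzag in $I$. We show by induction on $i$
  that, after finitely many such steps, $x_0$ and $x_i$ have a common
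  upper bound $m_i$. Take $m_0=x_0$. If $x_{i+1}\leq x_i$, take
  $m_{i+1}=m_i$. If $x_i\leq x_{i+1}$, complete a span
  $m_i\leftarrow x_i\to x_{i+1}$ to a square, and let $m_{i+1}$ be its
  last vertex. For $i=d$ we obtain an interval $I''$ with arrows
  $0\to m_d\leftarrow1$.
\end{proof}

Proposition~\ref{prop:criterion} applies to $I'\to\Lambda\to I''$. This
completes the proof of theorem~\ref{thm:main}.\qed

\section{Tensor products of strict $n$-categories}\label{sec:tensor}

We fix $1\leq n\leq\omega$, a field $\Bbbk$ and a biclosed monoidal
structure $\otimes$ on $\nCat$. In this section $\pp$ refers to
$\otimes$, and homology has coefficients in $\Bbbk$. We prove the
following statement, which contains theorem~B.

\begin{theorem}\label{thm:tensor}
  Consider a model structure on $\nCat$ in which $[1]\to\pt$ is a weak
  equivalence, and in which every weak equivalence is a homology
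  isomorphism. Then this model structure is not monoidal for $\otimes$.
\end{theorem}

\subsection{The tensor square of an arrow}

\begin{lemma}\label{lem:unit}
  The unit of $\otimes$ is $\pt$.
\end{lemma}
\begin{proof}
  A natural endomorphism of the identity functor of $\nCat$ fixes all
  objects, by naturality for the maps out of $\pt$. Suppose that it fixes
  all $(r-1)$-cells. Then it fixes the generator of the free $r$-cell,
  which is the only $r$-cell with its source and target. By naturality it
  fixes all $r$-cells. So it is the identity.

  An endomorphism $f$ of the unit $U$ induces a natural endomorphism
  $-\otimes f$ of the identity functor, whose component at $U$ is $f$.
  Hence $f=\id$. The unit is not empty, since $\pt\otimes-$ preserves the
  initial object. It therefore has a constant endomorphism, and this
  endomorphism is the identity.
\end{proof}

\begin{lemma}\label{lem:fibers}
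  Let $F$ be a colimit-preserving endofunctor of $\nCat$ equipped with a
  natural transformation to the identity. For $\varepsilon=0,1$, the map
  $F(j_\varepsilon)$ is an isomorphism from $F(\pt)$ onto the fiber of
  $F[1]\to[1]$ over $\varepsilon$.
\end{lemma}
\begin{proof}
  We treat $\varepsilon=0$, the other case being dual. Write $X_0$ for
  the fiber over $0$ of an $n$-category $X$ over $[1]$ or $[2]$. The
  functor $X\mapsto X_0$ on $\nCat/[2]$ has a right adjoint, which
  adjoins to an $n$-category two objects $1<2$, with terminal homs from
  every old object to the new ones. So it preserves colimits.

  Let $i:[1]\to[2]$ be the inclusion of $\{0<1\}$. Since
  $F[2]=F[1]\amalg_{F(\pt)}F[1]$, it follows that $F(i)$ induces an
  isomorphism $(F[1])_0\cong(F[2])_0$. Let $\sigma:[2]\to[1]$ send $0,1$
  to $0$ and $2$ to $1$. It has a section preserving $0$, so $F(\sigma)$
  induces a split epimorphism $(F[2])_0\to(F[1])_0$. Therefore
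  $F(\sigma i)$ induces a split epimorphism from $(F[1])_0$ to itself.

  Now $\sigma i$ factors through $j_0$. Hence $F(\pt)\to(F[1])_0$ is a
  split epimorphism. It is also a split monomorphism, because $j_0$ is
  one.
\end{proof}

Put $Q=[1]\otimes[1]$. The map $[1]\to\pt$ gives natural transformations
from $[1]\otimes-$ and from $-\otimes[1]$ to the identity, and hence a
map $Q\to[1]\times[1]$. Applying lemma~\ref{lem:fibers} to both functors,
we find that this map is bijective on objects and that each of the four
sides of $Q$ is a full copy of $[1]$. Thus all homs of $Q$ agree with
those of $[1]\times[1]$, except possibly
\[
  H=Q(00,11).
\]
The $(n-1)$-category $H$ has two distinguished objects: the composite $u$
of $00\to10\to11$ and the composite $v$ of $00\to01\to11$. Let $P$ be the
preordered set of objects of $H$. When $n=1$, this means the set $H$ with
the equality relation.

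\begin{lemma}\label{lem:short}
  If a zigzag of $P$ joins $u$ to $v$, then $u\leq v$ or $v\leq u$.
\end{lemma}
\begin{proof}
  Let $P\vee P$ be the preordered set obtained from two copies of $P$ by
  identifying the element $v_1$ of the first copy with the element $u_2$
  of the second. Each copy keeps its own relation, and elements of
  different copies are comparable only through the common point.

  Let $R$ be the $n$-category with the objects of $[1]\times[2]$, with
  \[
    R(00,11)=P,\qquad R(01,12)=P,\qquad R(00,12)=P\vee P,
  \]
  and with the same other homs as $[1]\times[2]$. In each of the two
  small squares, the composites of the sides are $u$ and $v$. Composition
  with $11\to12$ and with $00\to01$ is given by the two inclusions of $P$
  in $P\vee P$. The composites $00\to10\to12$ and $00\to02\to12$ are
  $u_1$ and $v_2$. The only remaining associativity condition concerns
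  $00\to01\to11\to12$, and it reads $v_1=u_2$.

  The two small squares define a map
  $[1]\otimes[2]=Q\amalg_{[1]}Q\to R$. Precompose it with
  $[1]\otimes\mu$, where $\mu:[1]\to[2]$ has image $\{0,2\}$. This gives
  a monotone map $P\to P\vee P$ sending $u$ to $u_1$ and $v$ to $v_2$.

  Let $d$ be the least length of a zigzag from $u$ to $v$, and suppose
  that $d\geq2$. The monotone map produces a zigzag of length $d$ from
  $u_1$ to $v_2$. But such a zigzag needs at least $d-1$ steps to reach
  an element of the first copy comparable with the common point. It needs
  at least one more step to enter the second copy away from that point,
  and at least $d-1$ further steps to reach $v_2$. So $d\geq2d-1$, which
  is absurd.
\end{proof}

\subsection{A pushout which kills a sphere}

\begin{proposition}\label{prop:pushout}
  For $\varepsilon=0,1$, some pushout of
  $j_\varepsilon\pp j_\varepsilon$ is not a homology isomorphism.
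\end{proposition}
\begin{proof}
  We treat $q=j_0\pp j_0$. For $j_1$, one reverses the $1$-cells in the
  constructions below. The map $q$ is the inclusion into $Q$ of the span
  $b\leftarrow a\to c$, where $a=00$, $b=10$ and $c=01$. We write $z=11$.

  Suppose first that no zigzag joins $u$ to $v$. Then the free category
  on the four sides is a retract of $Q$: the retraction sends the
  component of $u$ in $H$ to $u$, and the rest of $H$ to $v$. Hence
  $H_1(Q)\neq0$, and $q$ itself is not a homology isomorphism. By
  lemma~\ref{lem:short}, we may from now on assume that $u$ and $v$ are
  comparable.

  Let $X$ be the discrete category $\partial$ if $n=1$, and the free
  category on two parallel arrows if $n\geq2$. Let $C$ be obtained from
  the span by adjoining an object $x$ with
  \[
    C(x,a)=X,\qquad C(x,b)=C(x,c)=C(x,x)=\pt ,
  \]
  and with no $1$-cell from the span to $x$. By the dual of
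  \eqref{eq:link}, the space $BC$ is the mapping cone of a map from the
  homotopy pushout of $\pt\leftarrow BX\to\pt$ to the classifying space
  of the span, which is contractible. Hence $BC\simeq S^2$ if $n=1$, and
  $BC\simeq S^3$ if $n\geq2$. Let $C\to D$ be the pushout of $q$ along
  the inclusion of the span in $C$. We show that it vanishes on reduced
  homology.

  If $n=1$, then $u=v$. The sides $b\to z$ and $c\to z$ then extend to a
  cocone on the functor $C\to D$, so the nerve of this functor is
  null-homotopic.

  If $n\geq2$, choose a $2$-cell between $u$ and $v$, that is, a map
  $\theta:[1]\to H$ whose ends are $u$ and $v$ in some order. Composition
  in $D$ gives a functor
  \[
    [1]\times X\longrightarrow D(a,z)\times D(x,a)
    \longrightarrow D(x,z).
  \]
  It is constant on $\{0\}\times X$ and on $\{1\}\times X$, because
  $C(x,b)$ and $C(x,c)$ are terminal. A natural transformation between
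  constant functors on a connected category has constant components, so
  this functor factors through the projection to $[1]$.

  It follows that $C\to D$ extends to the $2$-category $C'$ obtained from
  $C$ by adjoining $z$ with
  \[
    C'(b,z)=C'(c,z)=C'(z,z)=\pt,\qquad C'(a,z)=C'(x,z)=[1].
  \]
  Here the composites through $b$ and through $c$ are the two ends of
  $[1]$, and $C'(a,z)\times C(x,a)\to C'(x,z)$ is the projection. All the
  spaces $B\,C'(w,z)$ are contractible. So the projection from
  \eqref{eq:link} to the simplicial space defining $BC$ is a levelwise
  weak equivalence, and the mapping cone $BC'$ is contractible. Thus
  $C\to D$ factors through a $2$-category with contractible nerve.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:tensor}]
  A cofibrant replacement of $\pt$ has nonzero $H_0$, so it is not empty.
  Hence $\pt$ is a retract of it, and is cofibrant. In particular every
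  acyclic fibration is surjective on objects.

  Factor $j_0$ as a cofibration $e:\pt\to E$ followed by an acyclic
  fibration $E\to[1]$. Since $j_0$ is a weak equivalence, $e$ is an
  acyclic cofibration, and so $E$ is connected. Let $e'$ be an object of
  $E$ over $1$. A zigzag joins $e$ to $e'$, and $e'\not\leq e$. By
  lemma~\ref{lem:retract}, some $j_\varepsilon$ is a retract of $e$, and
  is thus an acyclic cofibration.

  If the model structure were monoidal, $j_\varepsilon\pp j_\varepsilon$
  and all its pushouts would be acyclic cofibrations. This contradicts
  proposition~\ref{prop:pushout}.
\end{proof}

\section{Illustrations}\label{sec:illustrations}

\subsection{Biequivalences and folk equivalences}

The folk model structure on $\nCat$ was constructed in
\cite{Lac02,Lac04} for $n=2$, where its weak equivalences are the
biequivalences, and in \cite{LMW10} for all $n\leq\omega$.

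\begin{corollary}\label{cor:folk}
  Let $1\leq n\leq\omega$. The folk weak equivalences of $\nCat$ are the
  weak equivalences of a cartesian model structure if and only if $n=1$.
\end{corollary}
\begin{proof}
  For $n=1$, the canonical model structure is cartesian. For $n\geq2$,
  let $X$ have one object, one $1$-cell, the group $\mathbb Z$ of
  $2$-cells, and only identity cells above. The inclusion of $\nCat$ in
  $\nCat[\omega]$ is right Quillen \cite{LMW10}, and abelianization is a
  left Quillen functor from $\nCat[\omega]$ to non-negatively graded
  chain complexes \cite{Gue21}. Its right adjoint sends $\mathbb Z[2]$ to
  $X$. Hence
  \[
    \Map(\pt,X)\simeq\Map(\mathbb Z,\mathbb Z[2])\simeq K(\mathbb Z,2).
  \]
  This space depends only on the weak equivalences, and it is not
  $1$-truncated. We conclude by theorem~A.
\end{proof}

\subsection{Simplicial enrichments}

A common way to make $\VCat$ into a simplicial model category is to
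choose a functor $F$ from simplicial sets to $\VCat$ which preserves
colimits and finite products, and to define the tensor of $C$ by $K$ as
$F(K)\times C$. The canonical model structure on $\Cat$ is simplicial in
this way, with $F$ the fundamental groupoid.

\begin{corollary}
  A simplicial model structure on $\VCat$ whose tensors have this form
  has $1$-truncated mapping spaces, whether or not it is cartesian.
\end{corollary}
\begin{proof}
  The axioms of a simplicial model category imply that
  $F(\partial\Delta^1)\to F(\Delta^1)$ is flat and that $F(\Delta^1)$ is
  contractible. So $F(\Delta^1)$ is an interval, and
  theorem~\ref{thm:main} applies.
\end{proof}

We make no claim about simplicial enrichments whose tensors are not
products.

\subsection{Relative categories}

A relative category is a category with a wide subcategory of marked
arrows. The weak equivalences of the model structure of Barwick and Kan
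\cite{BK12a} are the maps which induce Dwyer--Kan equivalences of
simplicial localizations \cite{BK12b}. Relative categories are enriched
in sets equipped with a subset, but that base does not satisfy
\eqref{hyp:pt}. We use proposition~\ref{prop:pushout} instead of
theorem~A.

\begin{corollary}
  No model structure on relative categories with the Barwick--Kan weak
  equivalences is cartesian.
\end{corollary}
\begin{proof}
  Let $U$ be the forgetful functor to $\Cat$. It has both adjoints, and
  its right adjoint $C\mapsto C^\sharp$ marks all arrows. A category and
  its simplicial localization have weakly equivalent nerves \cite{DK80a},
  so $U$ sends weak equivalences to homology isomorphisms. Moreover
  $[1]^\sharp\to\pt$ is a weak equivalence.

  As in the proof of theorem~\ref{thm:tensor}, the object $\pt$ is
  cofibrant, and factoring $\pt\to[1]^\sharp$ gives an acyclic
  cofibration $e:\pt\to E$ such that some $j_\varepsilon$ is a retract of
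  $Ue$. Suppose that the model structure is cartesian. Then every pushout
  of $e\pp e$ is a weak equivalence. Taking pushouts along maps to
  objects $C^\sharp$ and applying $U$, we see that every pushout of
  $Ue\pp Ue$ in $\Cat$ is a homology isomorphism.

  Every pushout of $j_\varepsilon\pp j_\varepsilon$ is a retract of a
  pushout of $Ue\pp Ue$, and so is a homology isomorphism too. This
  contradicts proposition~\ref{prop:pushout} for $n=1$ and the cartesian
  product.
\end{proof}

\subsection{Related works on cartesian models}

Cartesian model categories for higher categories do exist. Rezk's
$\Theta_n$-spaces \cite{Rez10} are examples, in which composition is not
strict. Campbell \cite{Cam26} has recently given one for bicategories
whose objects are strict: they are the $2$-categories with free
underlying category. He restricts the morphisms as well as the objects,
and this changes the product. In his category the two composites in the
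product of two arrows are isomorphic, and not equal. The interchange law
used in proposition~\ref{prop:iso} and in example~\ref{ex:four} is
therefore unavailable there.

Corollary~\ref{cor:folk} shows that a change of underlying category is
necessary for such a construction, since no choice of cofibrations on
$\nCat[2]$ itself gives a cartesian model of bicategories. On $\nCat[2]$
one may instead change the tensor product, as Lack does. By theorem~B,
this second remedy is not available in any dimension when the weak
equivalences are the Thomason equivalences.

\begin{thebibliography}{LMW10}

\bibitem[AL20]{AL20} D.~Ara and M.~Lucas. The folk model category
  structure on strict $\omega$-categories is monoidal. \emph{Theory Appl.
  Categ.} 35, 2020.

\bibitem[AM14]{AM14} D.~Ara and G.~Maltsiniotis. Vers une structure de
  cat\'egorie de mod\`eles \`a la Thomason sur la cat\'egorie des
  $n$-cat\'egories strictes. \emph{Adv. Math.} 259, 2014.

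\bibitem[BC03]{BC03} M.~Bullejos and A.~M. Cegarra. On the geometry of
  $2$-categories and their classifying spaces. \emph{$K$-Theory} 29,
  2003.

\bibitem[Ber07]{Ber07} J.~E. Bergner. A model category structure on the
  category of simplicial categories. \emph{Trans. Amer. Math. Soc.} 359,
  2007.

\bibitem[BG15]{BG15} J.~Bourke and N.~Gurski. A cocategorical obstruction
  to tensor products of Gray-categories. \emph{Theory Appl. Categ.} 30,
  2015. arXiv:1412.1320.

\bibitem[BK12a]{BK12a} C.~Barwick and D.~M. Kan. Relative categories:
  another model for the homotopy theory of homotopy theories.
  \emph{Indag. Math.} 23, 2012.

\bibitem[BK12b]{BK12b} C.~Barwick and D.~M. Kan. A characterization of
  simplicial localization functors and a discussion of DK equivalences.
  \emph{Indag. Math.} 23, 2012.

\bibitem[Cam26]{Cam26} A.~Campbell. A convenient model category for
  bicategories. arXiv:2606.03200, 2026.

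\bibitem[DK80a]{DK80a} W.~G. Dwyer and D.~M. Kan. Simplicial
  localizations of categories. \emph{J. Pure Appl. Algebra} 17, 1980.

\bibitem[DK80b]{DK80b} W.~G. Dwyer and D.~M. Kan. Function complexes in
  homotopical algebra. \emph{Topology} 19, 1980.

\bibitem[FLK80]{FLK80} F.~Foltz, C.~Lair and G.~M. Kelly. Algebraic
  categories with few monoidal biclosed structures or none. \emph{J. Pure
  Appl. Algebra} 17, 1980.

\bibitem[Gue21]{Gue21} L.~Guetta. \emph{Homology of strict
  $\omega$-categories}. PhD thesis, Universit\'e de Paris, 2021.

\bibitem[Hir03]{Hir03} P.~S. Hirschhorn. \emph{Model categories and their
  localizations}. Amer. Math. Soc., 2003.

\bibitem[Hov99]{Hov99} M.~Hovey. \emph{Model categories}. Amer. Math.
  Soc., 1999.

\bibitem[Kel82]{Kel82} G.~M. Kelly. \emph{Basic concepts of enriched
  category theory}. Cambridge University Press, 1982.

\bibitem[Lac02]{Lac02} S.~Lack. A Quillen model structure for
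  $2$-categories. \emph{$K$-Theory} 26, 2002.

\bibitem[Lac04]{Lac04} S.~Lack. A Quillen model structure for
  bicategories. \emph{$K$-Theory} 33, 2004.

\bibitem[LMW10]{LMW10} Y.~Lafont, F.~M\'etayer and K.~Worytkiewicz. A
  folk model structure on omega-cat. \emph{Adv. Math.} 224, 2010.

\bibitem[Ope26]{Ope26} OpenAI. Thomason model structures in every strict
  higher dimension. Preprint, \texttt{github.com/openai/math}, September
  2026.

\bibitem[Pav22]{Pav22} D.~Pavlov. The enriched Thomason model structure
  on $2$-categories. arXiv:2208.02954, 2022.

\bibitem[Rez10]{Rez10} C.~Rezk. A cartesian presentation of weak
  $n$-categories. \emph{Geom. Topol.} 14, 2010.

\bibitem[Str87]{Str87} R.~Street. The algebra of oriented simplexes.
  \emph{J. Pure Appl. Algebra} 49, 1987.

\bibitem[Tho80]{Tho80} R.~W. Thomason. Cat as a closed model category.
  \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 21, 1980.

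\bibitem[Wol74]{Wol74} H.~Wolff. $\mathcal V$-cat and $\mathcal V$-graph.
  \emph{J. Pure Appl. Algebra} 4, 1974.

\end{thebibliography}

\end{document}
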